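\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}

\title[Slope maps and degrees of visibility graphs]{Slope maps of fractional Brownian motions \\ and degrees of visibility graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the degree distribution of the visibility graph is a power law of exponent~$1/H$ for fractional Brownian motion and has a stretched exponential tail for fractional Gaussian noise, which refutes the predicted exponents~$3-2H$ and~$5-2H$.
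\end{abstract}

\maketitle

\section{Introduction}

The \emph{visibility graph} of a time series~$\omega : \Z \to \R$ has vertex set~$\Z$, and joins~$i<j$ when all points~$(l,\omega_l)$ with~$i<l<j$ lie strictly below the segment from~$(i,\omega_i)$ to~$(j,\omega_j)$.
It was introduced in~\cite{LLBLN} and has become a common tool in time series analysis.
One of its main uses is to estimate Hurst exponents from degree distributions.
The reference models are the fractional Brownian motion~$B$ with Hurst exponent~$H \in (0,1)$, sampled at the integers, and the fractional Gaussian noise~$X_j = B_{j+1}-B_j$.
Write~$D(\omega)$ for the degree of the vertex~$0$.
For both models this degree is almost surely finite, so that by ergodicity its law is the limit of the degree histograms of long samples.
The estimation method of L.~Lacasa, B.~Luque, J.~Luque and J.~C.~Nu\~no rests on the following prediction, which we state in a weak form.

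\begin{conjecture}[{\cite[Eqs.~(5) and~(9)]{LLLN}}]
\label{conj}
For every~$H \in (0,1)$, as~$k \to \infty$,
\[
\P(D(B)=k) = k^{-(3-2H)+o(1)}
\qquad\text{and}\qquad
\P(D(X)=k) = k^{-(5-2H)+o(1)}.
\]
\end{conjecture}

The prediction is supported in~\cite{LLLN} by a scaling heuristic and by simulations, and an exponent depending linearly on~$H$ was also reported numerically in~\cite{NJZ}.
It is still in use, see for instance~\cite{Berx,MLM}, but we know of no rigorous determination of either tail.
The closest rigorous results concern the probability that~$B$ stays below a horizontal line up to time~$n$.
This probability is~$n^{H-1+o(1)}$ by a theorem of G.~Molchan~\cite{Molchan}.
The error term was reduced in~\cite{AGP} by counting records, and sharp asymptotics in the rough case were obtained in~\cite{Monch} by studying the process conditioned on a hard wall.

We approach Conjecture~\ref{conj} with an idea from the theory of pivot rules.
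A finite time series is a weight on the vertices of a simplex, and time is a linear objective function.
The max-slope pivot rule of~\cite{BDLS} then sends each vertex to its farthest neighbor on the right in the visibility graph, which we call its horizon.
V.~Pilaud and G.~Poullot~\cite{PP} study this rule through the slope map, which replaces the weight by the list of optimal slopes.
We apply the same change of coordinates to~$B$.
The optimal slope~$\tau$ of a vertex turns out to be roughly uniform near~$0$, whatever the value of~$H$.
It sets the scale~$\tau^{-1/(1-H)}$ of the distance to the horizon and the scale~$\tau^{-H/(1-H)}$ of the degree.
Making this precise gives our first result.

\begin{theorem}
\label{thm:motion}
For every~$H \in (0,1)$, there are~$c,C>0$ such that
\[
c\,k^{1-1/H} \le \P(D(B) \ge k) \le C\,k^{1-1/H} \qquad\text{for all } k \ge 1.
\]
Moreover, $\P(D(B)=k) = k^{-1/H+o(1)}$ as~$k \to \infty$.
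\end{theorem}

Since~$1/H-(3-2H) = (1-H)(1-2H)/H$, the first half of Conjecture~\ref{conj} is true for~$H=1/2$ and false for all other~$H$.
The heuristic of~\cite{LLLN} starts from correct orders of magnitude: a view of length~$T$ has probability about~$T^{H-2}$ and contains about~$T^H$ visible points.
The discrepancy arises when the degree is then identified with~$T$ rather than~$T^H$.

Following the growth of the optimal slope also handles the noise.
Here there is no power law, so the second half of Conjecture~\ref{conj} is false for all~$H$.

\begin{theorem}
\label{thm:noise}
For every~$H \in (0,1)$, there are~$c,C>0$ such that, for all large~$k$,
\[
e^{-C\sqrt{k}} \le \P(D(X) \ge k) \le e^{-c\sqrt{k}}.
\]
\end{theorem}

Both theorems concern large degrees, and do not describe the slope of a regression over a bounded range of degrees.
We do not determine the optimal constants.

Section~\ref{sec:gauss} contains the Gaussian estimates that we need, and Section~\ref{sec:slope} studies the slope map of~$B$.
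Theorems~\ref{thm:motion} and~\ref{thm:noise} are proved in Sections~\ref{sec:motion} and~\ref{sec:noise} respectively.

\section{Gaussian shifts and Gaussian barriers}
\label{sec:gauss}

Fix~$H \in (0,1)$ and let~$\eta := \min(H,1-H)$.
The letters~$c,C$ denote positive constants that may change from line to line and depend only on~$H$, unless a subscript indicates otherwise.
We write~$f \asymp g$ for~$cg \le f \le Cg$.

\emph{Fractional Brownian motion} is the continuous centered Gaussian process~$(B_t)_{t \in \R}$ with~$B_0=0$ and~$\E(B_t-B_s)^2 = |t-s|^{2H}$.
We use the following standard facts, see~\cite[Sect.~7.2]{ST} for background.
The process is $H$-self-similar, reversible, and has stationary increments.
Its values at distinct nonzero times are linearly independent.
The noise~$X$ is ergodic, satisfies~$|\E X_0X_j| \le Cj^{2H-2}$, and has a spectral density~$f(\lambda) \ge c|\lambda|^{1-2H}$ on~$[-\pi,\pi]$.
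The variable~$\sup_{0 \le t \le 1}|B_t|$ has all moments.
By summing over dyadic scales, so does~$\sup_{t \ge 1}|B_t|/t$, and~$B_t/t \to 0$ almost surely.
Finally, for~$0<s \le t$ and~$x \in \R$,
\begin{equation}
\label{eq:cov}
\Cov(B_s,B_t) \ge s^{2H}/2
\qquad\text{and}\qquad
|\Cov(B_{x+s}-B_x,B_t)| \le C(st)^H(s/t)^\eta .
\end{equation}
Indeed, the last covariance is~$(g(x+s)-g(x))/2$ for~$g(x) = |x|^{2H}-|x-t|^{2H}$.
This function is $2H$-H\"older with constant~$2$ if~$H \le 1/2$, and satisfies~$|g'| \le Ct^{2H-1}$ if~$H>1/2$.

\subsection{Shifts}

For~$h : \Z \to \R$, let~$\nabla h_j := h_j-h_{j-1}$ and~$|h|_1 := \sum_j |h_j|$.
We call~$h$ a \emph{shift} if~$h_0=0$ and~$\nabla h$ has finite support.

\begin{lemma}
\label{lem:shift}
For each shift~$h$, there is a variable~$\xi(h)$ in the closed linear span of the~$B_j$, depending linearly on~$h$, such that~$\E[\xi(h)B_j] = h_j$ for all~$j \in \Z$.
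Its standard deviation~$\|h\|$ satisfies
\[
\|h\| \le C\,|\nabla h|_1^{1-H}\,|\nabla^2 h|_1^{H} \le C\,|\nabla h|_1 .
\]
For any measurable function~$G \ge 0$, any measurable set~$\mathcal U$ of series, and any~$0<\eps \le 1$,
\begin{gather}
\E\,G(B) = \E\bigl[G(B+h)\,e^{-\xi(h)-\|h\|^2/2}\bigr], \label{eq:CM} \\
\P(B+h \in \mathcal U)^{1+\eps} \le e^{\|h\|^2/\eps}\,\P(B \in \mathcal U). \label{eq:holder}
\end{gather}
\end{lemma}

\begin{proof}
The spectral isometry sends~$\nabla B_j$ to~$e^{\mathrm{i}j\lambda} \in L^2(f\,d\lambda)$.
Let~$g(\lambda) := \sum_j \nabla h_j\,e^{\mathrm{i}j\lambda}$.
We have~$|g(\lambda)| \le \min(|\nabla h|_1,\, C|\nabla^2h|_1/|\lambda|)$, so that~$\int |g|^2/f \le C|\nabla h|_1^{2-2H}|\nabla^2h|_1^{2H}$.
We take for~$\xi(h)$ the preimage of~$g/(2\pi f)$.
Then~\eqref{eq:CM} is the Cameron--Martin formula, and~\eqref{eq:holder} follows from H\"older's inequality applied to~$\P(B+h \in \mathcal U) = \E[e^{\xi(h)-\|h\|^2/2};\, B \in \mathcal U]$.
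\end{proof}

\subsection{Barriers}

Let~$Y$ be a centered Gaussian vector in~$\R^n$.
We rely on two published results.
First, the function~$p(b) := \P(Y \le b)$ is log-concave on~$\R^n$, where the order is coordinatewise~\cite{Prekopa}.
Second, \emph{Harg\'e's inequality}~\cite{Harge} states that for any convex set~$\mathcal K$ with~$\P(Y \in \mathcal K)>0$ and any convex function~$G$,
\begin{equation}
\label{eq:harge}
\E\bigl[G\bigl(Y-\E[Y \mid Y \in \mathcal K]\bigr) \bigm| Y \in \mathcal K\bigr] \le \E\,G(Y).
\end{equation}

Suppose that the covariance matrix~$\Gamma$ of~$Y$ is invertible.
The \emph{pressure} of the barrier~$b$ at~$j$ is~$\nu_j := \partial_j \log p(b) \ge 0$, and we let~$\nu(J) := \sum_{j \in J}\nu_j$.
Translating the density and differentiating gives~$\nu = -\Gamma^{-1}\E[Y \mid Y \le b]$.
Hence any centered variable~$\zeta$ which is jointly Gaussian with~$Y$ satisfies
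\begin{equation}
\label{eq:mean}
\E[\zeta \mid Y \le b] = -\sum_j \Cov(\zeta,Y_j)\,\nu_j .
\end{equation}

\begin{lemma}
\label{lem:pressure}
Assume that~$\Gamma$ has nonnegative entries.
Let~$J \subseteq \{1,\dots,n\}$ and~$\sigma,L>0$ be such that~$\Gamma_{jl} \ge \sigma^2$ and~$b_j \ge -L\sigma$ for all~$j,l \in J$, and~$\E\max_{j \in J}Y_j \le L\sigma$.
Then~$\nu(J) \le (2L+1)/\sigma$.
\end{lemma}

\begin{proof}
We may assume~$\nu(J)>0$.
Let~$M := \min_{j \in J}(b_j-Y_j)$.
For~$a \ge 0$, log-concavity gives
\[
\P(M \ge a \mid Y \le b) = p(b-a\one_J)/p(b) \le e^{-a\nu(J)},
\]
so that~$\E[M \mid Y \le b] \le 1/\nu(J)$.
On the other hand, \eqref{eq:mean} gives~$\E[Y_j \mid Y \le b] \le -\sigma^2\nu(J)$ for all~$j \in J$.
Applying~\eqref{eq:harge} to the maximum over~$J$, we get~$\E[M \mid Y \le b] \ge \sigma^2\nu(J)-2L\sigma$.
Thus~$x := \sigma\nu(J)$ satisfies~$x-2L \le 1/x$, which implies~$x \le 2L+1$.
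\end{proof}

\begin{lemma}
\label{lem:barrier}
Let~$Y = (B_1,\dots,B_n)$ and let~$b \in \R^n$ satisfy~$b_j \ge -j^H$ for all~$j$.
\begin{enumerate}
\item If~$b'_j \le b_j+1+2jn^{H-1}$ for all~$j \le n$, then~$\P(Y \le b') \le C\,\P(Y \le b)$.
\item We have~$|\E[B_j \mid Y \le b]| \le Cj^H$ for all~$j \le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:cov} and self-similarity, Lemma~\ref{lem:pressure} applies to the indices in~$[2^i,2^{i+1})$ with~$\sigma^2 = 2^{2iH}/2$ and~$L=C$.
Their total pressure is therefore at most~$C2^{-iH}$.
By concavity,
\[
\log p(b')-\log p(b) \le \sum_j \nu_j(b'_j-b_j) \le C\sum_{1 \le 2^i \le n}2^{-iH}(1+2^in^{H-1}) \le C.
\]
By~\eqref{eq:mean} and~\eqref{eq:cov}, $|\E[B_j \mid Y \le b]| \le Cj^H\sum_{i \ge 0}\min(2^i/j,\,j/2^i)^\eta \le Cj^H$.
\end{proof}

\section{Slope map of fractional Brownian motion}
\label{sec:slope}

This section determines the order of the probability that the optimal slope of a vertex is small, and deduces the tail of the distance to its horizon.

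\subsection{Slope map}

For a series~$\omega$ and~$i<j$, let~$\rho^\omega(i,j) := (\omega_j-\omega_i)/(j-i)$.
The neighbors of~$i$ on its right are exactly the strict record times of the sequence~$(\rho^\omega(i,j))_{j>i}$.
We will often use the following consequence: \emph{adding a nondecreasing sequence to~$(\rho^\omega(0,j))_{j \ge 1}$ never removes a right neighbor of~$0$}.

\begin{definition}[{after~\cite[Sect.~3.2]{PP}}]
The \emph{optimal slope} at~$i$ is~$\tau^\omega(i) := \sup_{j>i}\rho^\omega(i,j)$, and the \emph{slope map} is~$\omega \mapsto (\tau^\omega(i))_{i \in \Z}$.
The \emph{horizon}~$\A^\omega(i)$ is the supremum of the neighbors of~$i$.
\end{definition}

The last assertion of the next lemma is the formula of~\cite[Lem.~3.6]{PP}, which builds on~\cite{BLS}.
We need it for infinite series and at an arbitrary level~$\mu$.

\begin{lemma}
\label{lem:slope}
Assume that~$\omega_j/j \to 0$ as~$j \to +\infty$, and let~$\mu>0$ and~$i \in \Z$.
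Then the smallest maximizer of~$\omega_j-\mu j$ over~$j>i$ is~$\min\{j>i \mid \tau^\omega(j) \le \mu\}$.
In particular, if~$\tau^\omega(i)>0$, then~$\A^\omega(i)$ is finite and equal to~$\min\{j>i \mid \tau^\omega(j) \le \tau^\omega(i)\}$.
\end{lemma}

\begin{proof}
A smallest maximizer~$v$ exists since~$\omega_j-\mu j \to -\infty$.
We have~$\rho^\omega(v,l) \le \mu$ for all~$l>v$, so~$\tau^\omega(v) \le \mu$.
For~$i<l<v$, we have~$\tau^\omega(l) \ge \rho^\omega(l,v)>\mu$.
If~$\mu = \tau^\omega(i)>0$, then the supremum defining~$\tau^\omega(i)$ is attained, and~$v$ is the first place where it is attained.
So~$v$ is the last strict record time.
\end{proof}

\subsection{Law of the optimal slope}

We now take~$\omega=B$ and write~$\tau := \tau^B(0)$ and~$\A := \A^B(0)$.
We also set
\[
\tau_n := \max_{1 \le j \le n}\frac{B_j}{j}
\qquad\text{and}\qquad
Z_n := n^{1-H}\sup_{j \ge n}\frac{|B_j|}{j}.
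\]
By self-similarity, each moment of~$Z_n$ is bounded uniformly in~$n$.

\begin{lemma}
\label{lem:Z}
For all~$\mu>0$ and~$n,r \ge 1$, we have~$\E[(1+Z_n)^r;\, \tau \le \mu] \le C_r\,\P(\tau \le \mu)$.
\end{lemma}

\begin{proof}
For~$N \ge n$, define~$Z_{n,N}$ like~$Z_n$ but with~$n \le j \le N$.
The event~$\{\tau_N \le \mu\}$ corresponds to the barrier~$b_j = \mu j$.
By Lemma~\ref{lem:barrier}\,(2), subtracting from~$B$ its conditional mean on this event changes~$Z_{n,N}$ by at most~$C$.
Hence~\eqref{eq:harge} gives~$\E[(1+Z_{n,N})^r;\, \tau_N \le \mu] \le C_r\,\P(\tau_N \le \mu)$.
Let~$N \to \infty$ and apply Fatou's lemma.
\end{proof}

\begin{proposition}
\label{prop:slope}
For all~$\mu>0$, we have~$\P(\tau \le \mu) \asymp \min(\mu,1)$.
\end{proposition}

\begin{proof}
Let~$g(i) := \min_{j>i}\bigl(B_i-B_j+\mu(j-i)\bigr)$.
The sublevel set~$\Sigma := \{i \mid \tau^B(i) \le \mu\}$ of the slope map is the set where~$g \ge 0$.
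By Lemma~\ref{lem:slope}, it is unbounded above, and two consecutive elements~$i<i'$ of~$\Sigma$ satisfy~$g(i) = B_i-B_{i'}+\mu(i'-i)$.
These identities telescope, so that~$\sum_{0 \le i<n}g(i)^+ = \mu n+o(n)$ as~$n \to \infty$ in~$\Sigma$.
The ergodic theorem yields
\begin{equation}
\label{eq:balance}
\E[g(0)^+] = \mu .
\end{equation}
Apply Lemma~\ref{lem:barrier}\,(1) with~$b_j = \mu j-1$ and~$b'_j = \mu j$, and let~$n \to \infty$.
We obtain~$\P(\tau \le \mu) \le C\,\P(g(0) \ge 1) \le C\mu$.
Conversely, if~$\mu \le 1$, then~$g(0) \le \mu-B_1 \le 1+Z_1$.
So~\eqref{eq:balance} and Lemma~\ref{lem:Z} give~$\mu \le C\,\P(\tau \le \mu)$.
\end{proof}

In particular, almost surely~$\tau>0$ and~$\A<\infty$.

\begin{remark}
Identity~\eqref{eq:balance} is a form of the classical balance equation for a stationary queue~\cite{Loynes}, and a similar telescoping over records is the basis of~\cite{AGP}.
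Lemma~\ref{lem:barrier} lets us pass from this expectation to a probability without a logarithmic loss.
\end{remark}

\begin{proposition}
\label{prop:horizon}
For all~$n,r \ge 1$, we have
\[
\E[(1+Z_n)^r;\, \A>n] \le C_r\,n^{H-1},
\qquad
\P(\A>n) \asymp n^{H-1},
\qquad
\E[\tau-\tau_n] \asymp n^{2H-2}.
\]
\end{proposition}

\begin{proof}
We have~$\A>n$ if and only if~$\tau>\tau_n$, and in this case
\begin{equation}
\label{eq:gain}
\tau \le n^{H-1}Z_n
\qquad\text{and}\qquad
\tau-\tau_n \le 2n^{H-1}Z_n .
\end{equation}
Split according to the integer~$\ell \ge 1$ with~$\ell-1 \le Z_n<\ell$.
By Lemma~\ref{lem:Z} and Proposition~\ref{prop:slope},
\[
\E[(1+Z_n)^r;\, \A>n] \le \sum_{\ell \ge 1}\ell^{-3}\,\E[(1+Z_n)^{r+3};\, \tau \le \ell n^{H-1}] \le C_r\,n^{H-1}.
\]
With~\eqref{eq:gain}, this gives the three upper bounds.
Next, apply Lemma~\ref{lem:barrier}\,(1) with~$b_j = -jn^{H-1} \ge -j^H$ and~$b'_j = jn^{H-1}$.
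We get
\[
\P(\tau_n \le -n^{H-1}) \ge c\,\P(\tau_n \le n^{H-1}) \ge c\,\P(\tau \le n^{H-1}) \ge c\,n^{H-1}.
\]
Since~$\tau>0$, the two lower bounds follow.
\end{proof}

\section{Visibility graph of fractional Brownian motion}
\label{sec:motion}

This section proves Theorem~\ref{thm:motion}.
From now on, a \emph{neighbor} is a neighbor of~$0$.
We write~$D = D(B)$, and denote by~$D^+$ the number of positive neighbors and by~$D_n$ the number of neighbors in~$[1,n]$.
The neighbors~$j \ge 2$ are the jump times of the sequence~$(\tau_j)$.
Proposition~\ref{prop:horizon} controls the sum of the jumps, so we first study the size of one jump.

\subsection{A single edge}

For~$j \ge 2$, let~$o_j := j(\tau_j-\tau_{j-1})$, and let~$V_j := \{o_j>0\}$ be the event that~$j$ is a neighbor.
Define the shift~$h^j$ by~$h^j_l := -l/j$ for~$0<l<j$, and~$h^j_l := 0$ otherwise.
Adding~$h^j$ lowers the slopes~$B_l/l$ with~$0<l<j$ by~$1/j$.
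It thus keeps all neighbors, and on~$V_j$ it increases~$o_j$ by~$1$.
Since~$|\nabla h^j|_1 \le 2$, the variable~$\xi_j := \xi(h^j)$ has variance at most~$C$.

\begin{lemma}
\label{lem:edge}
For all~$j \ge 2$ and~$r>0$, we have
\[
\E[o_j \mid V_j] \le C,
\qquad
\E[\xi_j \mid V_j] \le C,
\qquad
\E[e^{r\xi_j} \mid V_j] \le C_r .
\]
\end{lemma}

\begin{proof}
Let~$Y_l := B_l-(l/j)B_j$ for~$0<l<j$.
This is a nondegenerate Gaussian vector, and~$V_j = \{Y \le 0\}$ up to a null set.

We first check that its covariances are nonnegative.
For~$l \le l'$, put~$x := l/j$, $y := (l'-l)/j$ and~$z := 1-l'/j$, so that~$x+y+z=1$.
With~$\alpha := 2H$ and~$\psi(t) := t^{\alpha-1}$, expanding shows that~$2j^{-\alpha}\Cov(Y_l,Y_{l'})$ equals
\[
\bigl[(x+y)^\alpha+(y+z)^\alpha-y^\alpha-1\bigr]+z\bigl[x^\alpha-x+1-(1-x)^\alpha\bigr]+x\bigl[z^\alpha-z+1-(1-z)^\alpha\bigr].
\]
If~$\alpha \le 1$, the three brackets are nonnegative, the first one by concavity.
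If~$\alpha>1$, we use~$(x+y)(y+z) = y+xz$ to rewrite this expression as
\[
y\bigl[\psi(x+y)+\psi(y+z)-\psi(y)-\psi(1)\bigr]+xz\bigl[\psi(x)+\psi(1-x)+\psi(z)+\psi(1-z)-2\bigr].
\]
Both brackets are nonnegative, since~$\psi$ is concave and~$\psi(t) \ge t$ on~$[0,1]$.

Next we bound the pressure~$\nu$ of the barrier~$0$.
Let~$d_l := \min(l,j-l)$.
We have~$Y_l = \pm(I_l-(d_l/j)B_j)$, where~$I_l \in \{B_l,\,B_j-B_l\}$ is an increment of length~$d_l$.
As~$\|(d_l/j)B_j\|_{L^2} \le 2^{H-1}d_l^H$, we get~$\|Y_l\|_{L^2} \asymp d_l^H$.
Moreover, $\|Y_l-Y_{l'}\|_{L^2} \le 2|l-l'|^H$.
Hence the set~$J_i := \{l \mid 2^i \le d_l<2^{i+1}\}$ can be cut into at most~$C$ intervals, inside each of which all covariances are at least~$c2^{2iH}$.
Self-similarity gives~$\E\max_{l \in J_i}|Y_l| \le C2^{iH}$.
By Lemma~\ref{lem:pressure}, we conclude that~$\nu(J_i) \le C2^{-iH}$.

Since~$\Cov(\xi_j,Y_l) = -l/j$, formula~\eqref{eq:mean} gives~$\E[\xi_j \mid V_j] \le \sum_l\nu_l \le C$.
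The exponential moments follow from~\eqref{eq:harge} applied to the vector~$(\xi_j,Y)$.

Finally, on~$V_j$ we have~$o_j \le B_j-\frac{j}{j-1}B_{j-1} \le -2Y_{j-1}$, where~$Y_{j-1} = B_j/j-(B_j-B_{j-1})$.
By the Cauchy--Schwarz inequality for the first term and by~\eqref{eq:cov} for the second,
\[
\Cov(Y_{j-1},Y_l) \le C\bigl(j^{H-1}d_l^H+d_l^{H-\eta}+(d_l/j)\,j^{H-\eta}\bigr) \le Cd_l^{H-\eta}.
\]
Thus~\eqref{eq:mean} gives~$\E[o_j \mid V_j] \le C\sum_{i \ge 0}2^{-i\eta} \le C$.
\end{proof}

\subsection{Tail of the degree}

By Proposition~\ref{prop:horizon}, we can fix an integer~$K \ge 2$, depending only on~$H$, such that~$\E[\tau-\tau_{Kn}] \le \frac12\E[\tau-\tau_n]$ for all~$n \ge 1$.
Define
\[
N_n := n^{-H}\sum_{n<j \le Kn}\one_{V_j}
\qquad\text{and}\qquad
O_n := n^{-H}\sum_{n<j \le Kn}o_j .
\]

\begin{lemma}
\label{lem:moments}
For all~$n \ge 1$, we have~$\E N_n \asymp n^{H-1}$, and~$\E N_n^r \le C_r\,n^{H-1}$ for all~$r \ge 1$.
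Consequently, $\E D_n^r \le C_r\,n^{Hr+H-1}$ for all~$r \ge 1/H$.
\end{lemma}

\begin{proof}
We have~$n^{1-H}(\tau_{Kn}-\tau_n) \le O_n \le Kn^{1-H}(\tau-\tau_n)$.
So Proposition~\ref{prop:horizon} and~\eqref{eq:gain} give~$\E O_n \asymp n^{H-1}$ and~$\E O_n^r \le C_r\,n^{H-1}$.

Let~$s \ge 0$, and apply~\eqref{eq:CM} to~$G = N_n^so_j$ and~$h = h^j$.
On~$V_j$, the shift does not decrease~$N_n$ and makes~$o_j$ at least~$1$.
Therefore
\begin{equation}
\label{eq:transfer}
\E[N_n^s\,e^{-\xi_j};\, V_j] \le C\,\E[N_n^s\,o_j].
\end{equation}
For~$s=0$, Jensen's inequality and Lemma~\ref{lem:edge} give~$\P(V_j) \le C\,\E o_j$.
Lemma~\ref{lem:edge} also gives~$\E o_j \le C\,\P(V_j)$.
Hence~$\E N_n \asymp \E O_n \asymp n^{H-1}$.

For~$r>0$, $x \ge 0$ and~$\xi \in \R$, we have~$x^r \le x^{r+1/2}e^{-\xi}+e^{2r\xi}$, as one sees by comparing~$e^\xi$ with~$\sqrt x$.
Take~$x = N_n$ and~$\xi = \xi_j$, integrate over~$V_j$, and sum over~$n<j \le Kn$.
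By~\eqref{eq:transfer}, Lemma~\ref{lem:edge} and Young's inequality,
\[
\E N_n^{r+1} \le C\,\E[N_n^{r+1/2}O_n]+C_r\,\E N_n \le \tfrac12\,\E N_n^{r+1}+C_r\,\E O_n^{2r+2}+C_r\,\E N_n .
\]
As~$N_n$ is a bounded variable, this yields~$\E N_n^{r+1} \le C_r\,n^{H-1}$.

Finally, $D_n \le 1+\sum_m m^HN_m$, where~$m$ runs over the powers of~$K$ less than~$n$.
The term of index~$m$ has $L^r$ norm at most~$C_r\,m^{H+(H-1)/r}$.
This exponent is positive for~$r \ge 1/H$, so Minkowski's inequality gives the last claim.
\end{proof}

\begin{proposition}
\label{prop:tail}
For all~$k \ge 1$, we have~$\P(D \ge k) \asymp \P(D^+ \ge k) \asymp k^{1-1/H}$.
\end{proposition}

\begin{proof}
By reversibility, $\P(D^+ \ge k) \le \P(D \ge k) \le 2\,\P(D^+ \ge k/2)$, so it suffices to treat~$D^+$.
For~$n = \lceil k^{1/H}\rceil$, Proposition~\ref{prop:horizon} and Lemma~\ref{lem:moments} give
\[
\P(D^+ \ge k) \le \P(\A>n)+k^{-1/H}\,\E D_n^{1/H} \le Cn^{H-1}+Ck^{-1/H}n^H \le Ck^{1-1/H}.
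\]
Conversely, $N_n$ vanishes unless~$\A>n$.
So for all~$n \ge 1$ and~$\eps>0$,
\[
c\,n^{H-1} \le \E N_n \le \eps\,\P(\A>n)+(\E N_n^2)^{1/2}\,\P(N_n>\eps)^{1/2}.
\]
For a small enough constant~$\eps$, we deduce that~$\P(N_n>\eps) \ge c\,n^{H-1}$.
Since~$D^+ \ge n^HN_n$, it remains to take~$n = \lceil(k/\eps)^{1/H}\rceil$.
\end{proof}

\subsection{Probability of a given degree}

To isolate a single value of the degree, we bend the series by a parabola.
Given~$n \ge 2$, let
\[
\phi_j := -(n-j)^+/n^2
\qquad\text{and}\qquad
h_j := j\phi_j
\qquad\text{for } j \ge 1,
\]
and let~$h_j := 0$ for~$j \le 0$.
Then~$|\nabla h|_1 \le 1$ and~$|\nabla^2h|_1 \le C/n$, so that~$\|h\| \le Cn^{-H}$ by Lemma~\ref{lem:shift}.
Since~$\phi$ is nondecreasing, the set of neighbors in~$\omega+th$ is nondecreasing in~$t$.
The negative neighbors do not depend on~$t$.
All series in this subsection satisfy~$\omega_0=0$, and~$k$ is assumed to be large.

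\begin{proposition}
\label{prop:upper}
We have~$\P(D=k) \le k^{-1/H+o(1)}$.
\end{proposition}

\begin{proof}
Fix~$0<\delta<H/3$, and let~$\eps := \delta\eta/2$, $n := \lfloor k^{1/H-\delta}\rfloor$, $\ell := \lfloor n^{1-\delta}\rfloor$ and~$\ell' := \lfloor n^{1-2\delta}\rfloor$.
Call an event \emph{negligible} if its probability is~$O(k^{-r})$ for all~$r$.
Let~$\mathcal U$ be the set of series~$\omega$ such that~$D(\omega)=k$, some neighbor is larger than~$n$, and
\begin{itemize}
\item[(a)] $|\omega_j-\omega_i| \le j^\eps(j-i)^H$ for all~$j \ge n/2$ and~$0 \le i<j$,
\item[(b)] $\omega_{i+\ell}-\omega_i \le -\ell^H$ for some~$i$ with~$n/2 \le i \le n-\ell$.
\end{itemize}
For~$B$, the failure of~(a) is negligible by a union bound.
For~(b), consider~$M \asymp n^\delta$ consecutive increments of length~$\ell$ in~$[n/2,n]$.
Divided by~$\ell^H$, they have the law of~$(X_1,\dots,X_M)$, whose covariance matrix has operator norm at most~$CM^{1-\eta}$.
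The function~$\sum_{i \le M}(-X_i-1)^+$ is $\sqrt M$-Lipschitz and has mean~$cM$.
By Gaussian concentration, it vanishes with probability at most~$e^{-cM^\eta}$, so the failure of~(b) is negligible.
The event~$\{D_n \ge k/2\}$ is also negligible, by Lemma~\ref{lem:moments}.
By reversibility, for all~$r$,
\[
\P(D=k) \le 2\,\P(D=k,\ D^+ \ge k/2) \le 2\,\P(B \in \mathcal U)+O(k^{-r}).
\]

We claim that~$D(\omega+th)>k$ whenever~$\omega \in \mathcal U$ and~$t \ge n^{3\delta}$.
Take~$i$ as in~(b).
For~$i+\ell-\ell' \le j \le i+\ell$, condition~(a) and the choice of~$\eps$ give
\[
j\Bigl(\frac{\omega_j}{j}-\frac{\omega_i}{i}\Bigr) = \omega_j-\omega_i-(j-i)\frac{\omega_i}{i} \le -\ell^H+n^\eps(\ell')^H+2\ell n^{\eps+H-1}<0 .
\]
So none of these~$j$ is a neighbor, and they all lie between two consecutive positive neighbors~$u<v$.
We have~$\phi_{v-1}-\phi_u \ge \ell'/n^2$, while~(a) gives
\[
\frac{\omega_u}{u}-\frac{\omega_{v-1}}{v-1}<\frac{\omega_v}{v}-\frac{\omega_{v-1}}{v-1} = \frac{\omega_v-\omega_{v-1}-\omega_v/v}{v-1} \le Cn^{\eps-1}<\frac{t\ell'}{n^2}.
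\]
In~$\omega+th$, the slope from~$0$ to~$v-1$ thus exceeds the slope from~$0$ to the neighbor~$u$.
So a new neighbor appears strictly between~$u$ and~$v$, which proves the claim.

Consequently, the events~$\{B-sn^{3\delta}h \in \mathcal U\}$, for integers~$0 \le s \le n^{H-3\delta}$, are pairwise disjoint.
Each of them implies~$\A>n$.
The shifts involved have norm at most~$C$, so by~\eqref{eq:holder} each event has probability at least~$c_\delta\,\P(B \in \mathcal U)^{1+\delta}$.
Proposition~\ref{prop:horizon} now gives~$\P(B \in \mathcal U)^{1+\delta} \le C_\delta\,n^{3\delta-1}$.
As~$\delta$ is arbitrarily small, the statement follows.
\end{proof}

For the lower bound, we need to know that a vertex rarely sees far on both sides.

\begin{lemma}
\label{lem:twoSides}
The probability that there are neighbors both larger than~$m$ and smaller than~$-m$ is~$o(m^{H-1})$ as~$m \to \infty$.
\end{lemma}

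\begin{proof}
Fix~$L \ge 1$.
By Proposition~\ref{prop:horizon}, we have~$\P(\A>m,\ Z_m>L) \le Cm^{H-1}/L$, and the same holds for the reversed process.
Outside these two events, \eqref{eq:gain} shows that the event of the statement implies~$B \le g$ on~$[-m,m] \cap \Z$, where~$g_j := Lm^{H-1}\min(|j|,(2m-|j|)^+)$.
Lemma~\ref{lem:shift} gives~$\|g\| \le CL$.
Almost surely, at most one~$i \in \{1,\dots,m\}$ maximizes~$B$ on~$[i-m,i+m] \cap \Z$.
So by stationarity, the probability that~$B \le 0$ on~$[-m,m] \cap \Z$ is at most~$1/m$.
By~\eqref{eq:holder} with~$\eps=H$, the probability of the statement is at most~$Cm^{H-1}/L+C_L\,m^{-1/(1+H)}$.
This suffices, since~$1/(1+H)>1-H$ and~$L$ is arbitrary.
\end{proof}

\begin{proposition}
\label{prop:lower}
We have~$\P(D=k) \ge k^{-1/H-o(1)}$.
\end{proposition}

\begin{proof}
By Propositions~\ref{prop:horizon} and~\ref{prop:tail}, we can choose~$n \asymp k^{1/H}$ such that~$\P(D^+ \ge k,\ \A \le n) \ge n^{H-1}$.
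Let~$\mathcal W$ be the set of series~$\omega$ with no neighbor larger than~$n$ and with~$D(\omega-h)<k \le D(\omega)$.

We first show that~$\P(B \in \mathcal W) \ge n^{-1-o(1)}$.
Let~$m := \lfloor\theta n\rfloor$ and~$T := \lceil\lambda n^H\rceil$, for constants~$0<\theta<1/2$ and~$\lambda>1$ to be chosen.
If~$D^+ \ge k$, then~$D(B-Th)<k$ unless one of the following three events occurs.
\begin{itemize}
\item The series~$B$ has at least~$k/2$ neighbors in~$[1,2m]$ or in~$[-2m,-1]$.
By Lemma~\ref{lem:moments} with~$r=1/H$, this has probability at most~$C\theta^Hn^{H-1}$.
\item The series~$B$ has neighbors both larger than~$2m$ and smaller than~$-2m$.
By Lemma~\ref{lem:twoSides}, this has probability~$o(n^{H-1})$.
\item The series~$B-Th$ has a neighbor~$j>2m$.
Then~$\A>m$ and~$2m^{H-1}Z_m \ge B_j/j-B_m/m \ge Tm/n^2$.
By Proposition~\ref{prop:horizon}, this has probability at most~$C_\theta\,n^{H-1}/\lambda$.
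\end{itemize}
Fix~$\theta$ small and then~$\lambda$ large.
With probability at least~$n^{H-1}/2$, we then have~$\A \le n$ and~$D(B-Th)<k \le D(B)$, and thus~$B-th \in \mathcal W$ for some integer~$0 \le t<T$.
Hence~$\P(B-th \in \mathcal W) \ge c/n$ for some such~$t$.
Since~$\|th\| \le C$, inequality~\eqref{eq:holder} gives~$\P(B \in \mathcal W) \ge n^{-1-o(1)}$.

We now compare this probability with~$\P(D=k)$.
An index~$2 \le j \le n$ is a neighbor in~$B-sh$ if and only if~$s<\min_{1 \le i<j}(B_j/j-B_i/i)/(\phi_j-\phi_i)$.
These thresholds are almost surely distinct, so these neighbors disappear one at a time as~$s$ increases.
On the event~$\{B \in \mathcal W\}$, there is therefore almost surely some~$s \in [0,1]$ such that the set~$S$ of neighbors in~$B-sh$ has size exactly~$k$.
It satisfies~$1 \in S$ and~$\max S \le n$.

For any set~$S \subset \Z$ with these three properties, and for~$j \ge 1$, let~$\bar\jmath := \max(S \cap [1,j])$ and
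\[
\gamma_j := \phi_{\bar\jmath}-\phi_j-\phi_{\max S}.
\]
Define the shift~$g^S$ by~$g^S_j := j\gamma_j$ for~$j \ge 1$ and~$g^S_j := 0$ for~$j \le 0$.
Passing from~$B-sh$ to~$B+g^S$ increases the slope from~$0$ to~$j \ge 1$ by
\[
s\phi_j+\gamma_j = s\phi_{\bar\jmath}-(1-s)(\phi_j-\phi_{\bar\jmath})-\phi_{\max S}.
\]
This quantity is nondecreasing along~$S \cap [1,n]$, and its value at~$j$ is at most its value at~$\bar\jmath$.
So if~$B-sh$ has neighbor set~$S$, then so does~$B+g^S$.

The sequence~$\gamma$ vanishes from~$n$ on and has total variation at most~$2/n$.
Hence~$\nabla g^S$ is supported on~$[1,n]$ and~$|\nabla g^S|_1 \le 4$.
It follows that~$\|g^S\| \le C$ and~$|\xi(g^S)| \le 4\Xi$ for all~$S$, where~$\Xi := \max_{1 \le j \le n}|\xi(\one_{[j,\infty)})|$.
By a union bound, there is~$L = C\sqrt{\log n}$ with~$\P(\Xi>L) \le n^{-2}$.
Applying~\eqref{eq:CM} to each~$S$ separately, we obtain
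\[
\P(B \in \mathcal W)-n^{-2} \le \sum_S\P\bigl(B+g^S \text{ has neighbor set } S,\ \Xi \le L\bigr) \le Ce^{4L}\,\P(D=k).
\]
Since~$e^{4L} = n^{o(1)}$ and~$n \asymp k^{1/H}$, the statement follows.
\end{proof}

Together, Propositions~\ref{prop:tail}, \ref{prop:upper} and~\ref{prop:lower} prove Theorem~\ref{thm:motion}.

\begin{remark}
For~$r>0$, the moment~$\E D^r$ is finite if and only if~$r<1/H-1$.
In particular, the degree has finite variance for~$H<1/3$, while Conjecture~\ref{conj} would make the variance infinite for all~$H$.
\end{remark}

\section{Visibility graph of fractional Gaussian noise}
\label{sec:noise}

This section proves Theorem~\ref{thm:noise}.
The symbols~$D^+$, $D_n$ and~$\A$ now refer to the series~$X$, and~$\tau_n := \max_{1 \le j \le n}(X_j-X_0)/j$.
We write~$Q(u) := \P(X_0>u)$ for the standard Gaussian tail, and assume throughout that~$n$ is large.

\begin{lemma}
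\label{lem:noiseUpper}
We have~$\P(D^+ \ge C\log^2n) \le n^{-c}$.
\end{lemma}

\begin{proof}
Given~$X_0,\dots,X_{j-1}$, the variable~$X_j$ is Gaussian with some mean~$\hat X_j$ and a deterministic variance~$\sigma_j^2 \le 1$.
The variable~$\xi(\one_{[j+1,\infty)})$ has variance at most~$C$, and has covariance~$1$ with~$X_j-\hat X_j$.
Hence~$\sigma_j \ge c$.

We first bound the horizon.
With probability at least~$1-1/n$, we have~$|X_j-X_0| \le \sqrt j$ for all~$j>n$.
If moreover~$\A>n$, then~$\tau_n \le n^{-1/2}$, so that~$M := \max_{1 \le j \le \sqrt n}(X_j-X_0) \le 1$.
Since~$\sigma_j \ge c$, Sudakov's inequality gives~$\E M \ge c\sqrt{\log n}$.
By Gaussian concentration, $\P(M \le 1) \le n^{-c}$.
Thus~$\P(\A>n) \le n^{-c}$.

It remains to bound~$D_n$.
Let~$L := 2\sqrt{\log n}$.
An index~$2 \le j \le n$ is a neighbor if and only if~$X_j>a_j := X_0+j\tau_{j-1}$.
Call such a neighbor \emph{regular} if~$a_j-\hat X_j \le 2L$, and \emph{clear} if it is regular and~$X_j>a_j+1/L$.
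Since~$-Q'(u)/Q(u) \le u^++1$ and~$\sigma_j \ge c$, there is a constant~$0<\kappa<1$ such that, given~$X_0,\dots,X_{j-1}$, the probability that~$j$ is clear is at least~$2\kappa$ times the probability that~$j$ is regular.
Let~$R_j$ and~$R'_j$ be the numbers of regular and clear neighbors in~$[2,j]$.
Then~$(1+\kappa)^{R_j}4^{-R'_j}$ is a supermartingale started at~$1$.
By Markov's inequality, $R_n \le C(R'_n+\log n)$ with probability at least~$1-1/n$.

With probability at least~$1-C/n$, all~$|X_j|$ and~$|\hat X_j|$ with~$0 \le j \le n$ are at most~$L$.
In this case all neighbors in~$[2,n]$ are regular.
Moreover, within each dyadic block~$2^i<j \le \min(2^{i+1},n)$, the sequence~$(\tau_j)$ increases by at most~$4L/2^i$ in total, and by at least~$1/(2^{i+1}L)$ at each clear neighbor.
So each block contains at most~$8L^2$ clear neighbors, and~$R'_n \le C\log^2n$.
We conclude that~$D_n = 1+R_n<C\log^2n$ with probability at least~$1-C/n$.
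\end{proof}

For the converse, we use Berman's theorem~\cite[Thm.~4.3.3]{LLR}.
It states that if a stationary standard Gaussian sequence has correlations~$o(1/\log j)$ at lag~$j$, and if~$NQ(u_N)=1$, then the probability that its first~$N$ terms are all at most~$u_N$ tends to~$1/e$.

\begin{lemma}
\label{lem:noiseLower}
We have~$\P(D^+ \ge c\log^2n) \ge n^{-C}$.
\end{lemma}

\begin{proof}
Let~$x := 42\sqrt{\log n}$, and let~$X'$ be the series obtained from~$X$ by replacing~$X_0$ with~$x$.
Let~$I := \lfloor\frac12\log^2n\rfloor$ and~$t_i := \lfloor\sqrt n\,(1+1/\log n)^i\rfloor \le n$ for~$0 \le i \le I$.
Fix~$i<I$, put~$N := t_{i+1}-t_i$, and define~$u$ by~$NQ(u)=1$.
Uniformly in~$i$, we have~$N \sim t_i/\log n$ and~$\frac12\sqrt{\log n} \le u \le 2\sqrt{\log n}$.
In particular, $u(x-u) \ge 20\log n$.

Consider the decreasing line through~$(0,x)$ and~$(t_i,u)$.
Since~$Q(u+s) \le Q(u)e^{-us}$ for~$s \ge 0$, the probability that some point~$(j,X_j)$ with~$1 \le j \le t_i$ lies above this line is at most
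\[
Q(u)\sum_{d \ge 0}e^{-u(x-u)d/t_i} \le \frac1N\Bigl(1+\frac{t_i}{20\log n}\Bigr) \le \frac1{10}.
\]
By Berman's theorem, some~$t_i<j \le t_{i+1}$ satisfies~$X_j>u$ with probability~$1-1/e-o(1)$, and such a point lies above the line.
Hence, with probability at least~$1/2$, the series~$X'$ has a neighbor in~$(t_i,t_{i+1}]$.
Averaging over~$i$, we see that~$X'$ has at least~$I/4$ positive neighbors with probability at least~$1/3$.

Adding the shift~$2x\one_{[1,\infty)}$ to~$B$ raises~$X_0$ by~$2x$ and fixes all other~$X_j$.
We have~$X_0+2x \ge x$ with probability~$1-o(1)$, and raising the value at~$0$ never removes a neighbor.
So the shifted noise has at least~$I/4$ positive neighbors with probability at least~$1/4$.
The shift has norm at most~$Cx$, and~\eqref{eq:holder} with~$\eps=1$ gives~$\P(D^+ \ge I/4) \ge e^{-Cx^2}/16 \ge n^{-C}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noise}]
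The noise is reversible, so~$\P(D^+ \ge k) \le \P(D(X) \ge k) \le 2\,\P(D^+ \ge k/2)$.
Apply Lemma~\ref{lem:noiseUpper} with~$n = \lfloor e^{a\sqrt k}\rfloor$ for a small constant~$a$, and Lemma~\ref{lem:noiseLower} with~$n = \lceil e^{a\sqrt k}\rceil$ for a large constant~$a$.
\end{proof}

\begin{thebibliography}{LLB+08}

\bibitem[AGP18]{AGP}
F.~Aurzada, N.~Guillotin-Plantard, and F.~P\`ene.
Persistence probabilities for stationary increment processes.
\emph{Stochastic Process. Appl.}, 128:1750--1771, 2018.

\bibitem[BDLS23]{BDLS}
A.~E. Black, J.~A. De~Loera, N.~L\"utjeharms, and R.~Sanyal.
The polyhedral geometry of pivot rules and monotone paths.
\emph{SIAM J. Appl. Algebra Geom.}, 7:623--650, 2023.

\bibitem[Ber22]{Berx}
J.~Berx.
Hierarchical deposition and scale-free networks: a visibility algorithm approach.
arXiv:2202.05125, 2022.

\bibitem[BLS24]{BLS}
A.~E. Black, N.~L\"utjeharms, and R.~Sanyal.
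From linear programming to colliding particles.
arXiv:2405.08506, 2024.

\bibitem[Har04]{Harge}
G.~Harg\'e.
A convex/log-concave correlation inequality for Gaussian measure and an application to abstract Wiener spaces.
\emph{Probab. Theory Related Fields}, 130:415--440, 2004.

\bibitem[LLB+08]{LLBLN}
L.~Lacasa, B.~Luque, F.~Ballesteros, J.~Luque, and J.~C. Nu\~no.
From time series to complex networks: the visibility graph.
\emph{Proc. Natl. Acad. Sci. USA}, 105:4972--4975, 2008.

\bibitem[LLLN09]{LLLN}
L.~Lacasa, B.~Luque, J.~Luque, and J.~C. Nu\~no.
The visibility graph: a new method for estimating the Hurst exponent of fractional Brownian motion.
\emph{EPL}, 86:30001, 2009. Equation numbers refer to arXiv:0901.0888.

\bibitem[LLR83]{LLR}
M.~R. Leadbetter, G.~Lindgren, and H.~Rootz\'en.
\emph{Extremes and Related Properties of Random Sequences and Processes}.
Springer, 1983.

\bibitem[Loy62]{Loynes}
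R.~M. Loynes.
The stability of a queue with non-independent inter-arrival and service times.
\emph{Proc. Cambridge Philos. Soc.}, 58:497--520, 1962.

\bibitem[MLM26]{MLM}
J.~T. Moraes, L.~Lacasa, and C.~Masoller.
Visibility graph-based characterization of extreme values in time series.
arXiv:2607.25214, 2026.

\bibitem[Mol99]{Molchan}
G.~M. Molchan.
Maximum of a fractional Brownian motion: probabilities of small values.
\emph{Comm. Math. Phys.}, 205:97--111, 1999.

\bibitem[M\"on26]{Monch}
C.~M\"onch.
Local structure at the maximum and sharp persistence asymptotics of rough fractional Brownian motion.
arXiv:2607.21374, 2026.

\bibitem[NJZ09]{NJZ}
X.-H. Ni, Z.-Q. Jiang, and W.-X. Zhou.
Degree distributions of the visibility graphs mapped from fractional Brownian motions and multifractal random walks.
\emph{Phys. Lett. A}, 373:3822--3826, 2009.

\bibitem[PP24]{PP}
V.~Pilaud and G.~Poullot.
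Pivot polytopes of products of simplices and shuffles of associahedra.
arXiv:2410.12658, 2024.

\bibitem[Pr\'e73]{Prekopa}
A.~Pr\'ekopa.
On logarithmic concave measures and functions.
\emph{Acta Sci. Math. (Szeged)}, 34:335--343, 1973.

\bibitem[ST94]{ST}
G.~Samorodnitsky and M.~S. Taqqu.
\emph{Stable Non-Gaussian Random Processes}.
Chapman \& Hall, 1994.

\end{thebibliography}

\end{document}
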